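\documentclass[a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\e}{\epsilon}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Spec}{\operatorname{Spec}}
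\newcommand{\inte}{\operatorname{int}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\nc}{\mathrm{nc}}
\numberwithin{equation}{section}

\begin{document}

\title{Descent of Shimura varieties and the Tits class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all Shimura data $(G,X)$ for which an involution of $G$ takes $X$ to its complex conjugate. The answer depends only on the based root datum, the Hodge cocharacter and the Tits class. We prove that the same condition is necessary and sufficient for the Shimura variety to descend, compatibly with the Hecke action, to the maximal totally real subfield of its reflex field. For adjoint groups we also give criteria for descent at finite level and for descent to an arbitrary subfield of the reflex field.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to decide which Shimura varieties descend to the maximal totally real subfield $E^{+}$ of their reflex field $E$. By Langlands' conjecture on conjugation, proved by Borovoi and Milne (\cite{Bo84}, \cite{Mi83}), the complex conjugate of $\Sh(G,X)$ is $\Sh(G,\overline X)$. Suppose that $E$ is a CM field. Blasius and Guerberoff (\cite{BG}) showed that an involution $\theta$ of $G$ with $\theta(X)=\overline X$ gives a model of $\Sh(G,X)$ over $E^{+}$. Their main result (\cite{BG}, Theorem 5.1), which builds on a construction of Taylor (\cite{Ta}), produces $\theta$ when $(G,X)$ is \emph{strongly of type} $(AD^{\mathbb H})$. This means that each simple factor of $G^{\ad}$ is of type $A_l$ with $l\geq2$ or $D_l^{\mathbb H}$ with $l\geq 5$ odd, and comes from a form with a diagonalization of a special kind. For a unitary factor over a quaternion division algebra, their conditions force the signature to be $(n,n)$ at every non-compact place. They also treat adjoint groups which are known to have an opposition involution.

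We give a necessary and sufficient condition, valid in all Dynkin types. Let $C$ be the center of the simply connected cover of $G^{\ad}$, let $t\in H^2(\Q,C)$ be the Tits class, and let $\mu$ be the dominant Hodge cocharacter. To a Galois-equivariant involution $\e$ of the based root datum of $G$ we attach the class
\[ o(\e)=(1-\e)t\in H^2(\Q,C^{\e=-1}). \]
Our main result (Theorem \ref{thm:main}) says that $\theta$ exists if and only if there is such an $\e$ with $\e\mu=\overline\mu$ and $o(\e)=0$. It says further that this happens if and only if $\Sh(G,X)$ has a model over $E^{+}$ which is \emph{equivariant}, in the sense that complex conjugation permutes the Hecke operators through an automorphism of $G_{\A_f}$. The model can then be chosen to have a real point. The criterion is met whenever $2t=0$. This is no restriction on factors of type $A_1$, $B$, $C$, $D_{2m}$ or $E_7$, and for a factor of any other type it means that one central simple algebra has index at most $2$. All the data of \cite{BG} satisfy $2t=0$, and so do quaternionic unitary groups of arbitrary signature and groups of type $E_6$ with split Tits algebra.

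We also study single levels, with no requirement on Hecke operators. We determine when some smooth arithmetic quotient is isomorphic to its conjugate, when one has a real structure, and when one has a real structure with a real point (Theorem \ref{thm:finite}). These three conditions are distinct. If the symmetric domain is irreducible and not of tube type, there is a dichotomy: either $2t=0$ and the whole tower descends, or no neat level is even isomorphic to its conjugate over $\C$. Finally, for adjoint $G$ we find all subfields of $E$ over which there is an equivariant model (Theorem \ref{thm:subfields}). That last criterion fails for general $G$, and we do not obtain a substitute for it.

Several ingredients have a history. Garibaldi (\cite{Ga}) identified the invariance of the Tits class as a necessary condition for lifting a diagram automorphism. Lifts of order $2$ for classical groups are studied there and in \cite{GP} and \cite{QT}; the last paper shows that over general fields the Tits class does not suffice. Chevalley involutions were constructed by Adams for real groups (\cite{Ad}), and are well known for quasi-split groups (see \cite{Pr}). The tori we use to construct them over number fields are those of Weisfeiler (\cite{We}). Our description of equivariant isomorphisms is in the spirit of Milne and Shih (\cite{MS}). The absence of real structures on fake projective planes (\cite{KK}) is an earlier instance of our negative results, and descent of Shimura curves below the reflex field goes back to Doi and Naganuma (\cite{DN}).

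The paper is arranged as follows. In Section \ref{sec:shimura} we show that an equivariant isomorphism of Shimura varieties comes from a rational isomorphism of groups and a Hecke operator. An equivariant model over $E^+$ therefore gives involutions of all the groups $G_{\Q_p}$, with a common outer class $\e$. In Section \ref{sec:obstruction} we prove that this forces $o(\e)=0$. In Section \ref{sec:construction} we construct a rational involution when $o(\e)=0$. The main step is to make the group quasi-split over a quadratic extension and to take the automorphism that exchanges a pinning with its conjugate. Section \ref{sec:main} contains the theorems on $E^+$ and some examples, and Section \ref{sec:subfields} treats other subfields.

\subsection*{Notation and conventions}

As in \cite{BG}, whose arXiv numbering we follow, a Shimura datum satisfies axioms 2.1.1.1--3 of \cite{De}, and the identity component $Z^0$ of the center $Z$ of $G$ splits over a CM field. Thus $E\subset\C$ is totally real or CM. Complex conjugation is denoted by $c$. For $x\in X$ we put $\overline x(z)=x(\overline z)$, and for a homomorphism $\theta$ we put $\theta x=\theta_\R\circ x$. We write $X^+$ for a connected component of $X$, and $G^{\ab}$ for the largest torus quotient of $G$. All levels $K\subset G(\A_f)$ are neat. A bar over a group of rational points denotes closure in the finite adelic points. An involution is an automorphism whose square is the identity. Real approximation refers to the density of $G(\Q)$ in $G(\R)$.

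\section{Shimura varieties, models and isomorphisms}\label{sec:shimura}

We first fix some notation and define equivariant models. We then describe the isomorphisms between Shimura varieties.

\subsection{Shimura data}

Let $\Psi_0(G)$ be the based root datum of $G$, with the $*$-action of $\Gal(\overline\Q/\Q)$. We denote by $\Out(G)$ the group of its Galois-equivariant automorphisms. A \emph{lift} of $\e\in\Out(G)$ over a field $k$ is an automorphism of $G_k$ that induces $\e$. The lifts form a torsor under $G^{\ad}$, which is also the torsor of lifts of $\e^{\ad}\in\Out(G^{\ad})$. Let $\mu$ be the dominant cocharacter conjugate to the Hodge cocharacters $\mu_x$, $x\in X$. Its field of definition is $E$, and the cocharacter attached to $\overline X$ is $\overline\mu=c\mu$.

Each $\Q$-simple factor of $G^{\ad}$ has the form $\Res_{F/\Q}H$, with $F$ totally real and $H$ absolutely simple and adjoint. Since $G^{\ad}_\R$ has a compact maximal torus, $c$ acts on $\Psi_0(G^{\ad})$ as the opposition involution $\star=-w_0$, which is central. By the assumption on $Z^0$, it follows that the action of $c$ on $\Psi_0(G)$ is an element $\e_c$ of $\Out(G)$.

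The next lemma is a form of the classification in \cite{De}, 1.2.

\begin{lemma}\label{lem:real}
Let $(G',X')$ and $(G,X)$ be adjoint Shimura data, and let $\e:\Psi_0(G')\to\Psi_0(G)$ be an isomorphism taking $\mu'$ to $\mu$. Then $\e$ is induced by an isomorphism $G'_\R\to G_\R$, and every such isomorphism takes $X'$ to $X$.
\end{lemma}
\begin{proof}
Choose $x\in X$, a compact maximal torus through which it factors, and a Borel subgroup for which $\mu_x$ is dominant. A simple root $a$ is non-compact exactly when $\langle a,\mu\rangle=1$. We can therefore scale the simple root vectors so that $[e_a,\overline{e_a}]=-(-1)^{\langle a,\mu\rangle}h_a$, where $h_a$ is the coroot. Make the same choices for $G'$. The isomorphism $G'_\C\to G_\C$ that matches the two pinnings according to $\e$ commutes with complex conjugation and takes $x'$ to $x$. Any other real isomorphism inducing $\e$ differs from this one by an element of $G(\R)$.
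\end{proof}

\subsection{Models}\label{subsec:models}

Let $\Sh_K(G,X)_E$ be the canonical model, and let $\Sh(G,X)_E$ be the inverse limit over $K$. By \cite{De}, 2.1.10,
\begin{equation}\label{eq:points}
\Sh(G,X)(\C)=G(\Q)\backslash X\times G(\A_f)/\overline{Z(\Q)}.
\end{equation}
The map $[x,g]\mapsto[\overline x,g]$ comes from a $c$-semilinear isomorphism $\Sh_K(G,X)_E\to\Sh_K(G,\overline X)_E$ (\cite{BG}, 2.2). Hence, if $\theta$ is an automorphism of $G$ with $\theta(X)=\overline X$ and $\theta(K)=K$, then
\begin{equation}\label{eq:psi}
\psi_\theta[x,g]=[\theta\overline x,\theta(g)]
\end{equation}
comes from a $c$-semilinear automorphism of $\Sh_K(G,X)_E$. If $E$ is CM and $\psi_\theta^2=1$, Galois descent for quasi-projective varieties gives a model over $E^+$, on whose complex points $c$ acts by $\psi_\theta$. For an involution $\theta$ this is Theorem 2.1 of \cite{BG}. In that case the $\theta$-stable levels are cofinal, and we get a model of $\Sh(G,X)_E$.

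A model of the scheme $\Sh(G,X)_E$ over a subfield $E_0\subset E$ defines an action $\sigma\mapsto\psi_\sigma$ of $\Aut(\C/E_0)$ on $\Sh(G,X)(\C)$. We say that a map $\psi$ between Shimura varieties is $\alpha$-equivariant if $\psi(yg)=\psi(y)\alpha(g)$ for all points $y$ and all adelic $g$.

\begin{dfn}
A model over $E_0$ is \emph{equivariant} if each $\psi_\sigma$ is $\alpha_\sigma$-equivariant for some automorphism $\alpha_\sigma$ of the group scheme $G_{\A_f}$.
\end{dfn}

We do not assume that $\alpha_\sigma$ is defined over $\Q$. The model attached to an involution $\theta$ is equivariant, with $\alpha_c=\theta$.

\subsection{Isomorphisms}

The first lemma is standard, but we include a proof that works in every rank.

\begin{lemma}\label{lem:arith}
Let $(G',X')$ and $(G,X)$ be adjoint Shimura data, and let $\Lambda'\subset G'(\Q)^+$ and $\Lambda\subset G(\Q)^+$ be arithmetic subgroups. Let $f:X'^+\to X^+$ be biholomorphic, with $f\Lambda'f^{-1}=\Lambda$. Then there is a unique isomorphism $\theta:G'\to G$ over $\Q$ such that $f(x)=\theta x$ for all $x\in X'^+$.
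\end{lemma}
\begin{proof}
Let $G^{\nc}$ be the product of the non-compact factors of $G_\R$. Then $G^{\nc}(\R)^+$ is the identity component of the group of holomorphic automorphisms of $X^+$, so conjugation by $f$ gives an isomorphism $\phi:G'^{\nc}\to G^{\nc}$. The element $x(z)$ is determined by the fact that it fixes $x$ and acts on the tangent space by $z/\overline z$. Hence $f(x)=\phi x$.

Let $R$ be the $\Q$-span of $\Lambda$ in $\End(\Lie G)$. Every $\Q$-simple factor of $G$ has a non-compact real factor, so $\Lambda$ is Zariski dense in $G$ (\cite{PR}, Theorem 4.10). Thus $R\otimes\C=\prod_j\End(\mathfrak g_j)$, where the $\mathfrak g_j$ are the simple ideals of $\Lie G_\C$. A two-sided ideal of $R$ corresponds to a Galois-stable set of indices $j$, so $R$ acts faithfully on $\Lie G^{\nc}$. The same holds for $G'$. Therefore $\phi$ induces an isomorphism of $\Q$-algebras $R'\to R$ that takes $\Lambda'$ to $\Lambda$. Its restriction to the Zariski closures is an isomorphism $\theta:G'\to G$, which induces $\phi$ by density. Finally, $f$ determines $\theta$ on $G'^{\nc}$, and hence on all Galois conjugates of its factors.
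\end{proof}

\begin{lemma}\label{lem:tori}
Let $T'$ and $T$ be tori over $\Q$, and let $\alpha:T'_{\A_f}\to T_{\A_f}$ be a homomorphism of group schemes.
\begin{enumerate}[(i)]
\item If $\alpha(T'(\Q))\subset\overline{T(\Q)}$, then $\alpha$ is defined over $\Q$.
\item If $\alpha(T'(\A_f))\subset\overline{T(\Q)}$, then $\alpha$ is trivial.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $L$ be a number field splitting both tori. At each finite place $v$ of $L$, $\alpha$ is given by a homomorphism $\alpha_v:T'_L\to T_L$. As $\Spec\A_{L,f}$ is quasi-compact, the $\alpha_v$ take finitely many values $a_1,\dots,a_k$. It is enough to prove that these coincide, since $\alpha$ is then defined over both $L$ and $\A_f$. Put $N=k!\,w$, where $w$ is the number of roots of unity in $L$.

Fix $z\in T'(\Q)$ and $n\geq1$. The intersection $U$ of $T(\Q)$ with a compact open subgroup is finitely generated, so $\overline{T(\Q)}=T(\Q)\overline U=T(\Q)\overline U^{\,n}$. Choose $z_n\in T(\Q)$ such that $\alpha(z)z_n^{-1}$ is an $n$-th power in $T(\A_f)$, and put $u_i=a_i(z)z_n^{-1}\in T(L)$. Then $u_i$ is an $n$-th power at each $v$ with $\alpha_v=a_i$. Adjoin the $n$-th roots of all the $u_i$ to $L(\bmu_n)$. By Chebotarev's theorem, the Galois group of this extension is the union of the kernels of the $k$ Kummer homomorphisms attached to the $u_i$. One kernel has index at most $k$, so some $u_i^{k!}$ is an $n$-th power over $L(\bmu_n)$. The group $H^1(L(\bmu_n)/L,\bmu_n)$ is killed by $n$ and by the integers $\chi(\sigma)-1$, where $\chi$ is the cyclotomic character, and hence by $w$. Thus $u_i^N\in T(L)^n$.

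For each $j$, fix $v_j$ with $\alpha_{v_j}=a_j$. We have shown that there is an $i$ such that $(a_j(z)/a_i(z))^N\in T(L_{v_j})^n$ for all $j$. Let $n$ run through the factorials. One index $i$ occurs infinitely often, and $\bigcap_nT(L_v)^n=1$. So $a_j(z)^N$ is independent of $j$. Since $T'(\Q)$ is Zariski dense in $T'$, the $a_j$ coincide.

(ii) Apply (i) to the homomorphism that equals $\alpha$ at one prime $p$ and is trivial at the others. It is defined over $\Q$, and hence trivial. Since $p$ is arbitrary, $\alpha$ is trivial.
\end{proof}

\begin{prop}\label{prop:rigid}
Let $\Phi:\Sh(G',X')_\C\to\Sh(G,X)_\C$ be an isomorphism which is $\alpha$-equivariant for an isomorphism $\alpha:G'_{\A_f}\to G_{\A_f}$. Then $\alpha$ is determined by $\Phi$. Moreover, there is $g_1\in G(\A_f)$ such that $\beta=\inte(g_1)\circ\alpha$ is defined over $\Q$ and
\[ \Phi[x,g]=[f(x),\beta(g)g_1]\qquad(x\in X'^+,\ g\in G'(\A_f)), \]
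where $f(x)\in X$ satisfies $f(x)^{\ad}=\beta^{\ad}x^{\ad}$.
\end{prop}
\begin{proof}
Fix $x_0\in X'^+$, write $\Phi[x_0,1]=[x_1,g_1]$, and let $X^+$ be the component of $x_1$. At each finite level, $\Phi$ induces an isomorphism between two components, whose universal coverings are $x\mapsto[x,1]$ and $x\mapsto[x,g_1]$. This isomorphism has a unique lift $f:X'^+\to X^+$ with $f(x_0)=x_1$. By uniqueness, $f$ is independent of the level, and the formula for $\Phi$ follows from equivariance. Lemma \ref{lem:arith} gives an isomorphism $\theta:G'^{\ad}\to G^{\ad}$ over $\Q$ with $f(x)^{\ad}=\theta x^{\ad}$.

By Baire's theorem, we can choose $x$ so that $f(x)^{\ad}$ has trivial stabilizer in $G^{\ad}(\Q)$. Let $\gamma\in G'(\Q)$ preserve $X'^+$. Since $[\gamma x,\gamma]=[x,1]$, formula (\ref{eq:points}) gives $\delta\in G(\Q)$ with
\[ f(\gamma x)=\delta f(x),\qquad\beta(\gamma)\in\delta\,\overline{Z(\Q)}. \]
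The first relation implies $\delta^{\ad}=\theta(\gamma^{\ad})$. The second then shows, by Zariski density, that $\beta^{\ad}=\theta$. If $\gamma\in Z'^0(\Q)$, then $\delta$ is central, so $\beta(\gamma)^m\in\overline{Z^0(\Q)}$, where $m$ is the order of $Z/Z^0$. By Lemma \ref{lem:tori}(i), the restriction of $\beta$ to $Z'^0$ is defined over $\Q$. Hence so is $\beta$.

For the uniqueness of $\alpha$ we may suppose that $\Phi$ is the identity. Using a point with trivial stabilizer, we get $\alpha(g)\in g\,\overline{Z(\Q)}$ for all $g$. So $\alpha$ is the identity on $G^{\ad}$. It is the identity on $Z^0$ by Lemma \ref{lem:tori}(ii), applied to $z\mapsto(\alpha(z)/z)^m$.
\end{proof}

\section{Involutions of based root data}\label{sec:obstruction}

In this section and the next, $(G,X)$ is an adjoint Shimura datum. We define the class $o(\e)$, and show that it vanishes when $\e$ lifts to an involution everywhere locally.

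\subsection{The Tits class}

Let $\widetilde G$ be the simply connected cover of $G$, and $C$ its center. Let $G^*$ be the quasi-split inner form of $G$, with a rational pinning, so that $\Out(G)$ acts on $G^*$. The group $G$, together with the identification of based root data, defines a class $\xi\in H^1(\Q,G^*)$. Its coboundary $t\in H^2(\Q,C)$ is the \emph{Tits class}. An element $\e\in\Out(G)$ lifts over $k$ if and only if it fixes $\xi_k$, and in that case it fixes $t_k$ (compare \cite{Ga}, Theorem 11). The opposition involution acts on $C$ by inversion.

Besides Tate's local duality and Poitou--Tate duality (\cite{Se}, II.5--6), we use the following results. Here $J$ is an adjoint group over a number field $F$, with fundamental group $C_J$.
\begin{enumerate}[(H1)]
\item For $v$ finite, $H^1(F_v,J)\to H^2(F_v,C_J)$ is bijective (Kneser; \cite{PR}, Theorem 6.20 and its corollary).
\item The set $H^1(F,J)$ is the fiber product of $H^2(F,C_J)$ and $\prod_{v\mid\infty}H^1(F_v,J)$ over $\prod_{v\mid\infty}H^2(F_v,C_J)$ (\cite{Bo98}, Theorem 5.11).
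\item The map $H^1(F,J)\to\prod_vH^1(F_v,J)$ is injective (\cite{PR}, Theorem 6.22).
\item A variety of parabolic subgroups of $J$ of a fixed type has an $F$-point if it has points over all completions (\cite{Ha}, Satz 4.3.3).
\end{enumerate}

\begin{dfn}
Let $\e\in\Out(G)$ be an involution, and let $C^-=\{z\in C:\e(z)=z^{-1}\}$. We define $o(\e)\in H^2(\Q,C^-)$ to be the image of $t$ under the map $C\to C^-$ given by $z\mapsto z\,\e(z)^{-1}$.
\end{dfn}

The image of $o(\e)$ in $H^2(\Q,C)$ is $t-\e t$. Example \ref{ex:three} shows that $o(\e)$ is a finer invariant than this image.

\subsection{Blocks}

Fix an involution $\e\in\Out(G)$. A \emph{block} is a minimal non-trivial $\e$-stable factor of $G$ over $\Q$. The datum $(G,X)$ and the class $o(\e)$ decompose according to the blocks. Since the Galois group permutes the geometric factors of a $\Q$-simple group transitively, each block is of one of four kinds. In the first three, the block is a simple group $\Res_{F/\Q}H$, and $\e$ is an automorphism of the Dynkin diagram of $H$.
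\begin{enumerate}[(I)]
\item $\e=\star$. Here $C^-=C$ and $o(\e)=2t$.
\item $\e=1$ and $\star\neq1$. Here $o(\e)=0$.
\item $\e\neq1$ and $\star=1$. Then $H$ has type $D_l$ with $l$ even, and we number the nodes so that $\e$ exchanges the last two. The map $C\to C^-=\Res_{F/\Q}\bmu_2$ is the central character of the vector representation. Thus $o(\e)\in\Br(F)$ is the obstruction to defining that representation over $F$ (\cite{KMRT}, \S27).
\item $\e$ preserves no simple factor over $\overline\Q$.
\end{enumerate}
For blocks of kinds (III) and (IV), there is a subgroup $N\subset C(\overline\Q)$, not necessarily Galois-stable, such that
\begin{equation}\label{eq:induced}
C(\overline\Q)=N\times\e(N)=N\times C^-(\overline\Q).
\end{equation}

\begin{lemma}\label{lem:necessary}
If $\e$ lifts to an involution over a field $k\supset\Q$, then $o(\e)_k=0$.
\end{lemma}
\begin{proof}
We may assume that $G$ is a block. In kind (I) we have $t_k=\e t_k=-t_k$, and in kind (II) there is nothing to prove. So assume (\ref{eq:induced}). (For kind (III), see also \cite{QT}, \S2.2.)

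Lift a cocycle representing $\xi_k$ to a cochain $z_\sigma\in\widetilde G^*(\overline k)$. Then $t_k$ is represented by $b_{\sigma,\tau}=z_\sigma\sigma(z_\tau)z_{\sigma\tau}^{-1}$. The given involution is conjugation by an element $y$ of the non-trivial coset of $\widetilde G^*(\overline k)\rtimes\langle\e\rangle$. The element $y^2$ lies in $C$ and is fixed by $\e$, so it equals $n\,\e(n)$ for some $n\in N$. Replacing $y$ by $n^{-1}y$, we may assume that $y^2=1$.

Since the involution is defined over $k$, we have $z_\sigma\sigma(y)z_\sigma^{-1}=a_\sigma y$ with $a_\sigma\in C(\overline k)$. Squaring shows that $a_\sigma\in C^-(\overline k)$. Computing the conjugate of $\sigma\tau(y)$ by $z_\sigma\sigma(z_\tau)=b_{\sigma,\tau}z_{\sigma\tau}$ in two ways gives
\[ a_\sigma\,\sigma(a_\tau)=b_{\sigma,\tau}\,\e(b_{\sigma,\tau})^{-1}a_{\sigma\tau}. \]
Thus $b\,\e(b)^{-1}$ is the coboundary of a cochain with values in $C^-$.
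\end{proof}

\begin{lemma}\label{lem:sha}
For a block of kind \textup{(I)}, \textup{(III)} or \textup{(IV)}, the map $H^2(\Q,C^-)\to\prod_vH^2(\Q_v,C^-)$ is injective.
\end{lemma}
\begin{proof}
We have $C^-=\Res_{F_0/\Q}D$ for a number field $F_0$ and a finite group $D$. In kind (I), $D$ is the fundamental group of $H$, and in kind (III) it is $\bmu_2$. In kind (IV), the fixed group of $\e$ in $G^*$ is $\Res_{F_0/\Q}H_0$ with $H_0$ absolutely simple, and $D$ is the fundamental group of $H_0$ twisted by a character of order at most $2$. In every case the Galois group acts on the character group $\widehat D$ through $\{\pm1\}$ or, if $\widehat D\cong(\Z/2\Z)^2$, through a subgroup of $S_3$. So its image $\Delta$ has cyclic Sylow subgroups.

By Chebotarev's theorem, a locally trivial class in $H^1(F_0,\widehat D)$ comes from $H^1(\Delta,\widehat D)$ and vanishes on every cyclic subgroup of $\Delta$. It is therefore zero. The lemma follows by Poitou--Tate duality.
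\end{proof}

\begin{prop}\label{prop:localglobal}
Suppose that $\e\mu=\overline\mu$, and that $\e$ lifts to an involution over $\Q_p$ for every prime $p$. Then $o(\e)=0$.
\end{prop}
\begin{proof}
By the two previous lemmas, it remains to see that $o(\e)_\R=0$. Lemma \ref{lem:real} shows that $\e$ lifts over $\R$, so $o(\e)_\R$ has trivial image in $H^2(\R,C)$. This settles kind (I). The group $C_\R$ lies in a compact torus, so $c$ acts trivially on $C(\C)$. In kinds (III) and (IV), (\ref{eq:induced}) therefore makes $C^-_\R$ a direct factor of $C_\R$, and the result follows.
\end{proof}

\begin{rem}\label{rem:explicit}
The condition $2t=0$ for a simple factor $\Res_{F/\Q}H$ can be made explicit. It is automatic if $\star=1$, as $C$ is then killed by $2$. Otherwise $H$ has type $A_l$ ($l\geq2$), $D_l$ ($l$ odd) or $E_6$, and it becomes of inner type over a CM extension $L/F$. Over $L$ its fundamental group is $\bmu_{l+1}$, $\bmu_4$ or $\bmu_3$, and $t$ becomes the class of a central simple algebra $B$. Then $2t=0$ if and only if $2[B]=0$, that is, $B$ has index at most $2$. Indeed, at a place of $F$ that does not split in $L$ the local $H^2$ is killed by $2$ (by duality, if the place is finite), and Lemma \ref{lem:sha} applies. The three cases are as follows.
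\begin{itemize}
\item In type $A$, we have $H=\mathbf{PGU}(B,\tau)$.
\item In type $D$, we have $H=\mathbf{PGO}^+(A,\tau)$ and $B$ is the Clifford algebra. The condition says that $L$ splits $A$ (\cite{KMRT}, 9.12).
\item In type $E_6$, the condition says that $B$ is split.
\end{itemize}
\end{rem}

\section{Involutions on adjoint groups}\label{sec:construction}

Throughout this section $G$ is a single block, and $\e$ is an involution with $\e\mu=\overline\mu$ and $o(\e)=0$. For each kind of block, we lift $\e$ to an involution $\theta$ such that $\theta x=\overline x$ for some $x\in X$. Note that $\overline x=x^{-1}$, because $G$ is adjoint. When $G=\Res_{F/\Q}H$ is simple, we write $H_v$, $X_v$, $\mu_v$ and $t_v$ for the components at a place $v$ of $F$. The first two kinds rely on the following lemmas.

\begin{lemma}\label{lem:localqs}
If $v$ is finite and $2t_v=0$, then $H_v$ becomes quasi-split over some quadratic field extension of $F_v$.
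\end{lemma}
\begin{proof}
The Galois group of $F_v$ acts on $\widehat{C_H}$ through a subgroup of $S_3$, so the corresponding splitting field contains at most one quadratic extension of $F_v$. Choose a quadratic extension $k$ not contained in it. Then $H^0(F_v,\widehat{C_H})=H^0(k,\widehat{C_H})$. By duality, the corestriction $H^2(k,C_H)\to H^2(F_v,C_H)$ is bijective. It sends $t_k$ to $2t_v=0$. So $t_k=0$, and $H_k$ is quasi-split by (H1).
\end{proof}

\begin{lemma}\label{lem:opposite}
Let $F'/F$ be a quadratic field extension with non-trivial automorphism $\iota$. Let $\mathcal P$ be the variety of parabolic subgroups of $H$ of a type stable under $\star$ and under the Galois group. If $\mathcal P$ has points over all completions of $F'$, then some $P\in\mathcal P(F')$ is opposite to $\iota(P)$.
\end{lemma}
\begin{proof}
By (H4), $\mathcal P(F')\neq\emptyset$, so $\mathcal P_{F'}$ is a rational variety. The $F$-points of $\Res_{F'/F}\mathcal P_{F'}$ are therefore Zariski dense. Over $\overline F$ this variety is $\mathcal P\times\mathcal P$, in which the opposite pairs form a non-empty open subset.
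\end{proof}

\subsection{Blocks of kind (I)}

\begin{prop}\label{prop:I}
If $2t=0$, there are a maximal torus $S\subset H$ and an involution $\theta$ of $H$, both defined over $F$, such that $\theta$ inverts $S$ and some $x\in X$ factors through $(\Res_{F/\Q}S)_\R$. In particular, $\theta$ lifts $\star$ and $\theta x=\overline x$.
\end{prop}
\begin{proof}
The group $H$ is quasi-split at almost all places. By Lemma \ref{lem:localqs} and weak approximation, there is a totally imaginary quadratic extension $F'/F$ such that $H$ is quasi-split over every completion of $F'$. Lemma \ref{lem:opposite} gives a Borel subgroup $P\subset H_{F'}$ opposite to $\iota(P)$. The maximal torus $S=P\cap\iota(P)$ is defined over $F$.

Complete $(P,S)$ to a pinning $\Pi$ defined over $F'$. There is a unique automorphism $\theta$ of $H_{\overline F}$ that induces $\star$ and takes $\Pi$ to $\iota(\Pi)$. By uniqueness, it is defined over $F'$. It preserves $S$, takes $P$ to the opposite Borel subgroup and induces $-w_0$ on the based root datum, so it inverts $S$. Hence $\theta(e_{\pm a})=u_\pm e_{\mp a}$ for each root $a$, with scalars $u_\pm$. Applying $\theta$ to $[e_a,e_{-a}]=h_a$ gives $u_+u_-=1$. Thus $\theta^2=1$. The conjugate automorphism ${}^\iota\theta$ induces $\star$ and takes $\iota(\Pi)$ to $\Pi$. Therefore ${}^\iota\theta=\theta^{-1}=\theta$, and $\theta$ is defined over $F$.

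Let $v$ be a real place. Since $F'$ is totally imaginary, complex conjugation at $v$ takes $P$ to its opposite. Its $*$-action is $-w_0$, so its usual action on $X^*(S)$ is $-1$. Thus $S_v$ is compact. Every element of $X_v$ factors through a compact maximal torus, and all such tori are conjugate under $H_v(\R)$. So some $x_v\in X_v$ factors through $S_v$, and we take $x=(x_v)$.
\end{proof}

\subsection{Blocks of kind (II)}

Here the identity lifts $\e$. We need a different lift, because $X$ may be smaller than $X^{\ad}$ for the non-adjoint groups of Section \ref{sec:main}.

\begin{prop}\label{prop:II}
For a block of kind \textup{(II)}, there is $q\in H(F)$ such that $q^2=1$ and $\inte(q)x=\overline x$ for some $x\in X$.
\end{prop}
\begin{proof}
Each $\mu_v$ is fixed by $\star\neq1$, and some $\mu_v$ is non-zero. By the list of special nodes (\cite{De}, 1.2; \cite{BG}, 3.2), there are two cases. Either $H$ has type $A_{2n-1}$ with $n\geq2$, and at every non-compact real place $\mu_v=\omega_n^\vee$ and $H_v=\operatorname{PU}(n,n)$. Or $H$ has type $D_l$ with $l\geq5$ odd, and at every such place $\mu_v=\omega_1^\vee$ and $H_v=\operatorname{PSO}(2l-2,2)$. Write $\omega$ for this fundamental coweight. It is fixed by $\star$, and hence by the Galois group of $F$. Let $\mathcal P$ be the variety of the parabolic subgroups $P(\nu)$ attached to cocharacters $\nu$ conjugate to $\omega$.

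At a non-compact real place, there are a real cocharacter $\nu_v$ conjugate to $\omega$ and a point $x_v\in X_v$ such that $\nu_v(-1)$ conjugates $x_v$ to $\overline{x_v}$. In the unitary case, take a hyperbolic basis $e_i,f_i$, and let $\nu_v(u)$ multiply the $e_i$ by $u$ and fix the $f_i$. Then $\nu_v(-1)$ exchanges the definite subspaces spanned by the $e_i+f_i$ and by the $e_i-f_i$, on which we let $x_v(z)$ act by $z$ and $\overline z$. In the orthogonal case, let $\nu_v(u)$ act by $(u,u^{-1})$ on a hyperbolic plane $W$ and trivially on $W^\perp$. Then $\nu_v(-1)$ reverses the orientation of a negative plane spanned by a vector of $W$ and a vector of $W^\perp$, and we let $x_v$ rotate this plane.

At a finite place $v$, the variety $\mathcal P$ has a point over some quadratic field extension of $F_v$. If $H_v$ is of outer type, then $2t_v=0$ by duality, and Lemma \ref{lem:localqs} applies. Otherwise any quadratic extension works. In type $A$, it turns an algebra of degree $2n$ into one whose index divides $n$. In type $D$, it splits the underlying algebra, and a $p$-adic quadratic form of dimension $2l\geq10$ is isotropic.

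We can thus choose a quadratic field extension $F'/F$, split at the non-compact real places and complex at the compact ones, such that $\mathcal P$ has points over all completions of $F'$. Take $P$ as in Lemma \ref{lem:opposite}. There is a unique cocharacter $\nu$ conjugate to $\omega$ with $P=P(\nu)$ and $\iota(P)=P(\nu^{-1})$. By uniqueness, $\nu$ is defined over $F'$ and ${}^\iota\nu=\nu^{-1}$. Hence $q=\nu(-1)$ lies in $H(F)$.

At a non-compact real place, $\nu$ is a real cocharacter that is conjugate to $\nu_v$ over $\C$. The two are then conjugate under $H_v(\R)$, as one sees by moving both into the dominant chamber of a maximal split torus. So $q$ conjugates some point of $X_v$ to its complex conjugate. At the compact places $x_v$ is trivial.
\end{proof}

\subsection{Blocks of kind (III)}

\begin{prop}\label{prop:III}
For a block of kind \textup{(III)}, $\e$ lifts to an involution $\theta$ such that $\theta x=\overline x$ for some $x\in X$.
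\end{prop}
\begin{proof}
Since $o(\e)=0$, the vector representation is defined over $F$. So $H=\operatorname{PSO}(V,Q)$ for a quadratic space over $F$, and reflections induce $\e$. As $\star=1$, we have $\e\mu=\mu$, which forces $\mu_v=\omega_1^\vee$ at each non-compact real place. Thus a point $x_v\in X_v$ rotates a plane $W_v\subset V_v$ and fixes $W_v^\perp$. By the axiom on Cartan involutions, $W_v$ and $W_v^\perp$ are definite of opposite signs. By weak approximation, choose $u\in V$ such that $Q(u)$ has the sign of $W_v$ at each of these places. By Witt's theorem, we can move $x_v$ inside $X_v$ so that $u\in W_v$. Conjugation by the reflection in $u$ then inverts every $x_v$.
\end{proof}

\subsection{Blocks of kind (IV)}

\begin{prop}\label{prop:IV}
For a block of kind \textup{(IV)}, $\e$ lifts to an involution $\theta$ such that $\theta x=\overline x$ for some $x\in X$.
\end{prop}
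\begin{proof}
Let $J$ be the fixed group of $\e$ in $G^*$. Over $\overline\Q$ it is a product of diagonal subgroups, so it is adjoint with fundamental group $C^\e$. By (\ref{eq:induced}), the sequence
\begin{equation}\label{eq:seq}
1\to C^\e\to C\to C^-\to1
\end{equation}
is exact. Since $o(\e)=0$, the class $t$ is the image of some $t_0\in H^2(\Q,C^\e)$.

All geometric simple factors of $G^*$ are defined over $\R$. So $G^*_\R\cong J_\R\times J_\R$, with $\e$ exchanging the factors and $J_\R$ embedded diagonally. By Lemma \ref{lem:real}, $\e$ fixes $\xi_\R$. Hence $\xi_\R=(\eta,\eta)$ with $\eta\in H^1(\R,J)$, and the coboundary of $\eta$ is $(t_0)_\R$. By (H2) for $J$, there is $\xi_0\in H^1(\Q,J)$ with images $t_0$ and $\eta$. By (H2) for $G^*$, the image of $\xi_0$ in $H^1(\Q,G^*)$ is $\xi$.

Thus $G$ is the twist of $G^*$ by a cocycle that commutes with the pinned involution $\e$. That involution therefore defines an involution $\theta$ of $G$ lifting $\e$, and $\theta(X)=\overline X$ by Lemma \ref{lem:real}. Write $G_\R=G_1\times G_2$, with the factors exchanged by $\theta$, and accordingly $X=X_1\times X_2$. For any $x_1\in X_1$, the point $x=(x_1,\overline{\theta x_1})$ satisfies $\theta x=\overline x$.
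\end{proof}

\section{Involutions on Shimura varieties}\label{sec:main}

We now assemble the results of the preceding sections. Let $(G,X)$ be any Shimura datum. We write $t$ for the Tits class of $G^{\ad}$, and $o(\e)$ for $o(\e^{\ad})$.

\subsection{Descent of the tower}

\begin{prop}\label{prop:lift}
Let $\e\in\Out(G)$ be an involution with $\e\mu=\overline\mu$. The following are equivalent.
\begin{enumerate}[(i)]
\item $o(\e)=0$.
\item $\e$ lifts to an involution $\theta$ of $G$ such that $\theta x=\overline x$ for some $x\in X^+$.
\item $\e$ lifts to an involution over $\Q_p$ for every prime $p$.
\end{enumerate}
\end{prop}
\begin{proof}
Clearly (ii) implies (iii), and (iii) implies (i) by Proposition \ref{prop:localglobal}. Assume (i). Applying Propositions \ref{prop:I}--\ref{prop:IV} to the blocks, we get an involution $\theta'$ of $G^{\ad}$ lifting $\e^{\ad}$, and a point $y\in X^{\ad}$ with $\theta'y=\overline y$. By real approximation, we can conjugate both by an element of $G^{\ad}(\Q)$ so that $y=x^{\ad}$ with $x\in X^+$.

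Let $\theta$ be the unique lift of $\e$ that induces $\theta'$. Then $\theta^2$ is trivial on $\Psi_0(G)$ and on $G^{\ad}$, so $\theta^2=1$. The homomorphisms $\theta x$ and $\overline x$ agree in $G^{\ad}_\R$. They agree in $G^{\ab}_\R$ because $\e\mu=\overline\mu$. The kernel of $G\to G^{\ad}\times G^{\ab}$ is finite and the Deligne torus is connected, so $\theta x=\overline x$.
\end{proof}

\begin{thm}\label{thm:main}
Let $(G,X)$ be a Shimura datum whose reflex field $E$ is CM. The following are equivalent.
\begin{enumerate}[(a)]
\item There is an involution $\e\in\Out(G)$ with $\e\mu=\overline\mu$ and $o(\e)=0$.
\item There is an involution $\theta$ of $G$ with $\theta(X)=\overline X$.
\item $\Sh(G,X)_E$ has an equivariant model over $E^+$.
\item $\Sh(G,X)_E$ has an equivariant model over $E^+\subset\R$ with a real point.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (a), and take $\theta$ and $x$ as in Proposition \ref{prop:lift}. Then $\theta(X)=\overline X$ and $\psi_\theta$ fixes $[x,1]$. By Subsection \ref{subsec:models}, (b) and (d) hold, and each of them implies (c).

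Assume (c). Since $\psi_c^2=1$, the uniqueness in Proposition \ref{prop:rigid} gives $\alpha_c^2=1$. The map $[\overline x,g]\mapsto\psi_c[x,g]$ is an $\alpha_c$-equivariant isomorphism $\Sh(G,\overline X)_\C\to\Sh(G,X)_\C$. By the same proposition,
\begin{equation}\label{eq:psic}
\psi_c[x,g]=[f(\overline x),\beta(g)g_1]\qquad(x\in X^+),
\end{equation}
where $\beta=\inte(g_1)\circ\alpha_c$ is defined over $\Q$ and $\beta^{\ad}$ takes $\overline X^{\ad}$ to $X^{\ad}$. Let $\e\in\Out(G)$ be the class of $\beta$. The components of $\alpha_c$ are involutions lifting $\e$ over each $\Q_p$. Thus $\e^2=1$, and $o(\e)=0$ by Proposition \ref{prop:localglobal}. The cocharacters $\e\mu$ and $\overline\mu$ agree in $G^{\ad}$, and it remains to compare them in $T=G^{\ab}$.

Let $\pi:\Sh(G,X)(\C)\to T(\A_f)/\overline{T(\Q)}$ be the map $[x,g]\mapsto g^{\ab}$. For a cocharacter $\lambda$ of $T$ defined over $E$, put
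\[ r_\lambda=N_{E/\Q}\circ\Res_{E/\Q}(\lambda):\Res_{E/\Q}\mathbb G_{\mathrm m}\to T. \]
Let $s\in\A_{E,f}^\times$, and let $\sigma\in\Aut(\C/E)$ correspond to $s$ by class field theory. The map $\pi$ is a morphism of canonical models over $E$. So, with a suitable normalization of the Artin map, $\pi(\psi_\sigma y)=r_{\mu^{\ab}}(s)\pi(y)$ for all $y$ (\cite{De}, 2.2). The element $c\sigma c$ corresponds to $\overline s$, and $r_{\mu^{\ab}}(\overline s)=r_{\overline\mu^{\ab}}(s)$. By (\ref{eq:psic}) we also have $\pi(\psi_cy)=\beta(\pi(y))g_1^{\ab}$. Applying $\pi$ to the relation $\psi_c\psi_\sigma=\psi_{c\sigma c}\psi_c$, we obtain
\[ r_\lambda(s)\in\overline{T(\Q)},\qquad\text{where }\lambda=(\e\mu)^{\ab}-\overline\mu^{\ab}. \]
This holds for all $s$, so $r_\lambda$ is trivial by Lemma \ref{lem:tori}(ii). Over $\C$, the cocharacter $\lambda$ is the restriction of $r_\lambda$ to one factor. Hence $\lambda=0$, which proves (a).
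\end{proof}

If $E$ is totally real, Proposition \ref{prop:lift} with $\e=1$ shows that (a) and (b) both hold. So these two conditions are equivalent for every Shimura datum.

\begin{coro}\label{coro:two}
Suppose that $E$ is CM and $2t=0$; equivalently, the algebra $B$ of Remark \ref{rem:explicit} has index at most $2$ for each factor of type $A_l$ \textup{(}$l\geq2$\textup{)}, $D_l$ \textup{(}$l$ odd\textup{)} or $E_6$. Then there is an involution $\theta$ of $G$ with $\theta(X)=\overline X$, and $\Sh(G,X)_E$ has an equivariant model over $E^+$ with a real point.
\end{coro}
\begin{proof}
Take $\e=\e_c$. Then $\e\mu=\overline\mu$ and $o(\e)=2t$.
\end{proof}

\begin{rem}
By Lemma \ref{lem:necessary} and Proposition \ref{prop:I}, $G^{\ad}$ has an opposition involution if and only if $2t=0$. The groups in Theorem 5.1 of \cite{BG} have one, so that theorem is a special case of the corollary.
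\end{rem}

\subsection{Descent at finite level}

We now drop all conditions on Hecke operators. Put
\[ \mathcal E=\{\e\in\Out(G^{\ad}):\e\mu^{\ad}=\overline\mu^{\ad},\ \e t=t\}. \]
By a \emph{smooth quotient} we mean a manifold $\Lambda\backslash X^+$, with $\Lambda\subset G^{\ad}(\Q)^+$ arithmetic and torsion-free. Every component of $\Sh_K(G,X)(\C)$ is a smooth quotient.

\begin{thm}\label{thm:finite}
Let $(G,X)$ be a Shimura datum.
\begin{enumerate}[(a)]
\item There is an antiholomorphic isomorphism between two smooth quotients if and only if $\mathcal E\neq\emptyset$.
\item Some smooth quotient has an antiholomorphic involution if and only if $\mathcal E$ contains an involution.
\item Some smooth quotient has an antiholomorphic involution with a fixed point if and only if $\mathcal E$ contains an involution $\e$ with $o(\e)=0$.
\end{enumerate}
If $G$ is adjoint, then in each case the map can be taken to be the restriction of a map $\psi_\theta$ as in \textup{(\ref{eq:psi})} to a component of $\Sh_K(G,X)(\C)$ that it preserves. In \textup{(b)} and \textup{(c)} we can arrange that $\psi_\theta^2=1$, so that $\Sh_K(G,X)_E$ has a model over $E^+$.
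\end{thm}
\begin{proof}
We may assume that $G$ is adjoint. An antiholomorphic isomorphism between smooth quotients lifts to an antiholomorphic automorphism $f$ of $X^+$. By Lemma \ref{lem:arith}, $f(x)=\theta\overline x$ for an automorphism $\theta$ of $G$, whose class $\e$ lies in $\mathcal E$. If the map is an involution of $\Lambda\backslash X^+$, then $f^2\in\Lambda$. So $\theta^2$ is inner, and $\e^2=1$. If moreover it has a fixed point, we can choose $f$ with a fixed point. Then $f^2=1$, as $\Lambda$ acts freely. So $\theta^2=1$, and $o(\e)=0$ by Lemma \ref{lem:necessary}.

The converse in (c) follows from Proposition \ref{prop:lift}. For (a) and (b), let $\e\in\mathcal E$. By Lemma \ref{lem:real} and (H2), we have $\e\xi=\xi$, so $\e$ has a lift $\theta_1$ over $\Q$. By Lemma \ref{lem:real} and real approximation, we may assume that $\theta_1(\overline{X^+})=X^+$.

We choose compact open subgroups $U_p\subset\Aut(G)(\Q_p)$ that meet the cosets $\theta_1\inte(\widetilde G(\Q_p))$. For almost all $p$, the stabilizer of a fixed lattice in $\Lie G$ contains $\theta_1$, and we take this stabilizer. For the other $p$, we take the stabilizer of an alcove of the Bruhat--Tits building; it meets the coset because $\widetilde G(\Q_p)$ is transitive on alcoves.

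We change the choice at one prime to obtain a neat level. There is $h\in\widetilde G(\overline\Q)$ such that $\rho=\theta_1\circ\inte(h)$ preserves a pinning, and so has the same order as $\e$. Choose a prime $\ell$ such that a field of definition of $h$ embeds in $\Q_\ell$. Take $U_\ell=K_\ell\rtimes\langle\rho\rangle$, where $K_\ell\subset G(\Q_\ell)$ is a $\rho$-stable compact open subgroup. If $K_\ell$ is small enough, then $K=G(\A_f)\cap\prod_pU_p$ is neat.

By strong approximation for $\widetilde G$, there is $\theta\in\theta_1\inte(\widetilde G(\Q))$ that lies in every $U_p$. Then $\theta(K)=K$. Also $\theta(\overline{X^+})=X^+$, since $\widetilde G(\R)$ is connected. So $\psi_\theta$ preserves the component of $\Sh_K(G,X)(\C)$ covered by $X^+\times\{1\}$. This proves (a). If $\e^2=1$, then $\theta^2=\inte(\gamma)$ with $\gamma\in G(\Q)\cap K$, and
\[ \psi_\theta^2[x,g]=[\gamma x,\gamma g\gamma^{-1}]=[x,g]. \]
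This proves (b).
\end{proof}

\begin{coro}\label{coro:dichotomy}
Suppose that $E$ is CM and that the stabilizer of $\mu^{\ad}$ in $\Out(G^{\ad})$ has odd order. Both assumptions hold if $X^+$ is irreducible and not of tube type. Then the following are equivalent.
\begin{enumerate}[(a)]
\item $2t=0$.
\item $\Sh(G,X)_E$ has an equivariant model over $E^+$.
\item For some $K$, the variety $\Sh_K(G,X)_E$ has a model over $E^+$.
\item For some $K$, the variety $\Sh_K(G,X)_\C$ is isomorphic to its complex conjugate.
\end{enumerate}
\end{coro}
\begin{proof}
By Corollary \ref{coro:two}, only the implication from (d) to (a) needs proof. Theorem \ref{thm:finite}(a) gives $\e\in\mathcal E$. Write $\e=\star\,\eta$, where $\eta$ fixes $\mu^{\ad}$ and so has odd order $m$. Then $\star=\e^m$ fixes $t$, which means that $2t=0$.

If $X^+$ is irreducible and not of tube type, then $G^{\ad}$ is simple, exactly one $\mu_v$ is non-zero, and $\star\mu_v\neq\mu_v$. So $E$ is CM. An element of $\Out(G^{\ad})$ fixing $\mu^{\ad}$ preserves the diagram of $H_v$ and acts trivially on it. By Galois equivariance, it is the identity.
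\end{proof}

\subsection{Examples}

By (H1), (H2) and Poitou--Tate duality, inner forms of a quasi-split adjoint group over $F$ can be prescribed at all places, subject to the vanishing of the sum of the local invariants in the dual of $H^0(F,\widehat{C_H})$. For outer forms, this group is trivial in types $A_{2m}$ and $E_6$, and has order $2$ in type $A_{2m+1}$.

\begin{ex}
Let $X^+$ be a complex ball of dimension at least $2$, or the exceptional domain of dimension $16$. By Corollary \ref{coro:dichotomy}, some level descends to $E^+$ if and only if $B$ has index at most $2$ in the first case, and is split in the second. Both alternatives occur. For instance, let $G$ be a hermitian form of $E_6$ over $\Q$ which is non-split at a prime that splits in $L$. Then no $\Sh_K(G,X)_\C$ is isomorphic to its conjugate.
\end{ex}

\begin{ex}\label{ex:three}
Let $L_0\subset\C$ be an imaginary quadratic field, let $F$ be a totally real cyclic field of even degree $d$, and put $L=FL_0$. Let $s$ generate $\Gal(L/L_0)$. Choose two primes $p_1$ and $p_2$ that are split in $L_0$ and inert in $F$. Let $H$ be the adjoint unitary group for $L/F$ of degree $n\geq3$ with the following local behavior.
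\begin{itemize}
\item Its signatures at the embeddings of $L$ over $L_0$ alternate between $(n-1,1)$ and $(1,n-1)$ along the orbit of $s$.
\item At $p_1$ and $p_2$ it comes from a division algebra of invariant $1/n$.
\item It is quasi-split at the other finite places.
\end{itemize}
Such a group exists, since for even $n$ the local invariants cancel in pairs. For $G=\Res_{F/\Q}H$, we have $\Out(G)=\langle s\rangle\times\langle\star\rangle$ and $s\mu=\overline\mu\neq\mu$. The relation $st=t$ holds locally, and hence globally by Lemma \ref{lem:sha}. Also $2t\neq0$. So $\mathcal E$ consists of the odd powers of $s$.
\begin{enumerate}[(1)]
\item Let $d=2$ and $n=3$. Then $C$ has odd order, so $C^-$ is a direct factor and $o(s)=0$. The tower descends to $E^+$, although $G$ has no opposition involution.
\item Let $d=2$ and $n=4$. Restriction from $\Q_{p_1}$ to $F_{p_1}$ doubles invariants, so $t$ does not come from $H^2(\Q,C^s)$. By (\ref{eq:seq}), $o(s)\neq0$. Some level descends to $E^+$. However, the tower has no equivariant model over $E^+$, and no real model of any level has a real point.
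\item Let $d=4$ and $n=3$. Then $\mathcal E=\{s,s^{-1}\}$ contains no involution. By strong approximation, the set of components of $\Sh_K(G,X)(\C)$ is a quotient group of the cokernel of $\widetilde G(\A_f)\to G(\A_f)$, so its order is a power of $3$. An antiholomorphic involution would therefore preserve a component. Thus some $\Sh_K(G,X)_E$ is isomorphic over $E$ to its conjugate, but no level has a model over $\R$.
\end{enumerate}
\end{ex}

\section{Descent to other subfields}\label{sec:subfields}

In this section $G$ is adjoint. We use the conjugation theorem of Borovoi and Milne in the following form (\cite{Mi90}, II.4). For $\sigma\in\Aut(\C)$, there is a Shimura datum $({}^\sigma G,{}^\sigma X)$ in which ${}^\sigma G$ is an inner twist of $G$. Under the resulting identification of based root data, its dominant Hodge cocharacter is $\sigma\mu$. There are an isomorphism $j_\sigma:G_{\A_f}\to{}^\sigma G_{\A_f}$ that respects this identification, and a $\sigma$-semilinear, $j_\sigma$-equivariant isomorphism
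\[ \varphi_\sigma:\Sh(G,X)_\C\to\Sh({}^\sigma G,{}^\sigma X)_\C. \]

\begin{lemma}\label{lem:semilinear}
Let $\sigma\in\Aut(\C)$ and $\alpha\in\Aut(G_{\A_f})$. There is a $\sigma$-semilinear, $\alpha$-equivariant automorphism of $\Sh(G,X)_\C$ if and only if all components of $\alpha$ lift one element $\e\in\Out(G)$ with $\e(\sigma\mu)=\mu$. This automorphism is then unique.
\end{lemma}
\begin{proof}
If $\psi$ is such an automorphism, Proposition \ref{prop:rigid} applied to $\psi\circ\varphi_\sigma^{-1}$ gives the stated condition. Conversely, assume the condition. The isomorphisms ${}^\sigma G\to G$ that induce $\e$ form a $G$-torsor. It has the adelic point $\alpha\circ j_\sigma^{-1}$, and it has a real point by Lemma \ref{lem:real}. By (H3) it has a rational point $\beta$, and $\beta({}^\sigma X)=X$ by Lemma \ref{lem:real}. Write $\beta=\inte(g_1)\circ\alpha\circ j_\sigma^{-1}$ with $g_1\in G(\A_f)$. The composite of $\varphi_\sigma$ with $[x,g]\mapsto[\beta x,\beta(g)g_1]$ has the required properties.

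For uniqueness we may assume that $\sigma=1$ and $\alpha=1$. In Proposition \ref{prop:rigid}, $\beta=\inte(g_1)$ is then rational, so $g_1\in G(\Q)$. The map is $[x,g]\mapsto[g_1x,g_1g]$, which is the identity.
\end{proof}

\begin{thm}\label{thm:subfields}
Let $(G,X)$ be an adjoint Shimura datum, and let $E_0$ be any subfield of $E$. Then $\Sh(G,X)_E$ has an equivariant model over $E_0$ if and only if $E/E_0$ is Galois and there is a homomorphism
\[ \Gal(E/E_0)\to\Out(G),\qquad\sigma\mapsto\e_\sigma, \]
which satisfies $\e_\sigma(\sigma\mu)=\mu$ and lifts to a homomorphism $\Gal(E/E_0)\to\Aut(G_{\Q_p})$ for every prime $p$. The lifting is automatic when $G_{\Q_p}$ is quasi-split.
\end{thm}
\begin{proof}
Suppose that there is an equivariant model. By the uniqueness in Proposition \ref{prop:rigid}, $\sigma\mapsto\alpha_\sigma$ is a homomorphism on $\Aut(\C/E_0)$ that is trivial on $\Aut(\C/E)$. By Lemma \ref{lem:semilinear}, $\alpha_\sigma$ lifts an element $\e_\sigma$ with $\e_\sigma(\sigma\mu)=\mu$. The kernel of the homomorphism therefore fixes $\mu$, and so it equals $\Aut(\C/E)$. Hence $E/E_0$ is Galois, and the condition holds.

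Conversely, assume the condition. When $G_{\Q_p}$ is quasi-split, a pinning lifts all of $\Out(G)$. For almost all $p$ we can take the pinning over $\Z_p$. The local lifts then combine to a homomorphism $\sigma\mapsto\alpha_\sigma$ from $\Gal(E/E_0)$ to $\Aut(G_{\A_f})$. For each $\sigma\in\Aut(\C/E_0)$, Lemma \ref{lem:semilinear} gives a $\sigma$-semilinear, $\alpha_\sigma$-equivariant automorphism $\psi_\sigma$. By uniqueness, these form a group action that extends the canonical action of the normal subgroup $\Aut(\C/E)$. They therefore come from a semilinear action of $\Gal(E/E_0)$ on $\Sh(G,X)_E$. The levels stable under all the $\alpha_\sigma$ are cofinal, and at each of them the descent is effective by quasi-projectivity.
\end{proof}

\begin{ex}
Let $F\subset\R$ be totally real, and let $D$ be a quaternion algebra over $F$ that is split at this real place and at no other. Let $\Sigma$ be the set of finite places where $D$ ramifies. The Shimura curve attached to $G=\Res_{F/\Q}\mathbf{PGL}_1(D)$ has $E=F$ and $\Out(G)=\Aut(F)$. If $F/E_0$ is Galois, a lift at $p$ amounts to a descent of $D\otimes\Q_p$ to a quaternion algebra over $E_0\otimes\Q_p$. Such lifts exist for all $p$ exactly when $\Sigma$ is Galois-stable and its places have odd local degree over $E_0$. If $[F:E_0]$ is even, then $\Sigma$ has odd cardinality, so one of its orbits has odd length and even local degree. Hence the tower has an equivariant model over $E_0$ if and only if $F/E_0$ is Galois of odd degree and $\Sigma$ is stable under $\Gal(F/E_0)$. Compare the results of \cite{DN} on individual curves.
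\end{ex}

\begin{rem}
Theorem \ref{thm:subfields} does not extend to all groups, in contrast with Theorem \ref{thm:main}. Let $E=\Q(\bmu_9)$ and $G=\Res_{E/\Q}\mathbb G_{\mathrm m}$, and let $\mu$ be the cocharacter given by the inclusion $E\subset\C$. The condition of the theorem holds for $E_0=\Q(\bmu_3)$. By class field theory, $\Sh(G,X)_E=\Spec E^{\ab}$. A model over $E_0$ would give an automorphism of $E^{\ab}$ of order $3$ that is non-trivial on $E$. This is impossible, because $\Gal(\Q(\bmu_{3^\infty})/\Q)\cong\Z_3^\times$ has no element of order $3$.
\end{rem}

\end{document}
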